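\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\def\var{\text{var}}
\def\obs{\text{obs}}
\def\ML{\textsc{ml}}

\begin{document}

\title{\bf Maximum likelihood for the Science Table of a binary randomized experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a completely randomized experiment with a binary outcome, the random assignment alone yields a
likelihood for the numbers of units of the four potential outcome types. We determine where this
likelihood is largest. For equal arms we find all of its maximizers explicitly, for every sample size
and every observed table; each assigns no units to at least one type. For arbitrary arms we prove that
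some maximizer has an empty type, with at most finitely many exceptional tables and no restriction on
the allocation ratio or the outcome rates. There are no exceptions when the arms are nearly equal.
These results replace numerical evidence and a limit theorem for the estimated type shares by exact
statements about the estimated counts.

\bigskip
\noindent{\bfseries Keywords}: Completely randomized experiment; Fr\'echet--Hoeffding bounds;
Hypergeometric distribution; Likelihood; Monotonicity; Potential outcomes.
\end{abstract}

\section{Introduction}

With a binary treatment and a binary outcome, each experimental unit belongs to one of four types,
according to its pair of potential outcomes \citep{neyman1923,rubin1974}. The four type counts form
the summarized Science Table, and they determine the randomization distribution of the observed
$2\times2$ table. \citet{copas1973} derived the resulting likelihood and noted its irregular behavior.
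\citet{ding2019} built model-free likelihood and Bayesian inference on it. Their main theorem gives the
likelihood, and a region containing its support, for each fixed number of harmed units, which they
treat as a sensitivity parameter. It does not say where the likelihood is maximized.

Two recent papers take up that question. \citet{christy2026} propose the maximum likelihood estimate
(MLE) of the whole Science Table, and compute it by exhaustive search. They chart numerically which
observed tables lead to an estimate with harmed units, and they observe that having fewer types tends
to raise the likelihood. \citet{chen2026} prove that the MLE converges in probability to an endpoint
of the Fr\'echet--Hoeffding bounds, so that the estimated share of one type tends to zero. Such a limit
allows the estimated count to be any $o(N)$ quantity in an experiment with $N$ units, and it says
nothing about a given table.

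We show that the estimated count is exactly zero. After fixing notation in Section~\ref{sec:notation},
we solve the balanced case completely in Section~\ref{sec:balance}, where we also show that the MLE of
the average causal effect is a thresholding estimator. Section~\ref{sec:general} removes balance. Its
theorem covers all but finitely many tables, over all designs at once; we have not proved that the
exceptional set is empty. Section~\ref{sec:illustration} works through two tables and
Section~\ref{sec:discussion} concludes. The Appendix contains the proofs.

\section{Potential Outcomes, Observed Data, and the Likelihood}
\label{sec:notation}

Unit $i$ has fixed potential outcomes $(Y_i(1),Y_i(0))\in\{0,1\}^2$, and $N_{jk}$ is the number of
units with $(Y_i(1),Y_i(0))=(j,k)$. The average causal effect is $\tau=(N_{10}-N_{01})/N$, and
monotonicity means $N_{01}=0$. A uniformly random set of $N_1\ge1$ units is treated and the other
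$N_0\geq1$ units are controls. With $n^\obs_{wy}$ the number of units in arm $w$ with outcome $y$, write
\[
(a,b,c,d)=(n_{11}^\obs,n_{10}^\obs,n_{01}^\obs,n_{00}^\obs),\qquad
\widehat p_1=a/N_1,\qquad \widehat p_0=c/N_0,\qquad \widehat\tau=\widehat p_1-\widehat p_0 .
\]
The likelihood of a Science Table $\theta$ is $F(\theta)/\binom{N}{N_1}$, where
\begin{equation}\label{eq:F}
F(\theta)=\sum_x\binom{N_{11}}{x}\binom{N_{10}}{a-x}\binom{N_{01}}{N_{01}+N_{11}-c-x}
\binom{N_{00}}{b+c+x-N_{01}-N_{11}}
\end{equation}
counts the assignments that reproduce the data \citep[][Theorem 2]{ding2019}. An MLE is any maximizer
of $F$ over nonnegative integers $N_{jk}$ with sum $N$, and $\widehat\tau_\ML$ is its value of $\tau$.
We say that $\theta$ has an \emph{empty type} if some $N_{jk}$ is zero. Equivalently, $N_{01}$ equals
one of the Fr\'echet--Hoeffding bounds determined by the margins of $\theta$.

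The problem is unchanged if we replace $Y(1)$ by $1-Y(1)$, replace $Y(0)$ by $1-Y(0)$, or interchange
the arms. These \emph{relabellings} only permute the four types and the four observed cells.

\section{Maximum Likelihood Under Balance}
\label{sec:balance}

Suppose that $N_1=N_0$. After relabelling we may assume $c\le a\le b$, that is,
$\widehat p_0\le\widehat p_1\le1/2$. Let $\Delta=a-c=d-b$ and
\[
g(k)=\binom{2k}{k}\binom{a+c-k}{c}\binom{b+d-k}{b},\qquad k=0,\ldots,\Delta .
\]

\begin{theorem}\label{thm:balance}
If $N_1=N_0$ and $c\le a\le b$, then $\max_\theta F(\theta)=\max_k g(k)$. The MLEs are exactly the tables
\[
(N_{11},N_{10},N_{01},N_{00})=(a+c-k,\ 2k,\ 0,\ b+d-k),\qquad k\text{ a maximizer of }g,
\]
together with their images under $Y(1)\mapsto1-Y(1)$ if $a=b$. In particular, every MLE in a balanced
experiment has an empty type.
\end{theorem}

The value $k=\Delta$ gives the moment estimate under monotonicity, and $k=0$ gives a table in which
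treatment affects no unit. At most two values of $k$ need to be compared.

\begin{prop}\label{prop:cubic}
In the setting of Theorem~\ref{thm:balance}, let
\[
Q(j)=2(b+j)(c+j)-j(\Delta+1-j)(2b+2c+3j).
\]
If $j^*$ is the smallest $j\in\{1,\ldots,\Delta\}$ with $Q(j)\le0$, then
$\max_kg(k)=\max\{g(0),g(\Delta+1-j^*)\}$. If there is no such $j$, then $0$ is the only maximizer.
\end{prop}

In the original labels, the position of the two outcome rates relative to $1/2$ decides whether the MLE
contains harmed units. \citet{christy2026} found this pattern numerically.

\begin{corollary}\label{cor:rule}
Suppose that $N_1=N_0$ and $\widehat\tau\ge0$.
\begin{enumerate}
\item[(i)] If $\widehat p_0$ and $\widehat p_1$ are both below $1/2$ or both above $1/2$, every MLE has
$N_{01}=0$ and
\[0\le\widehat\tau-\widehat\tau_\ML\le2(\log N/N)^{1/2}.\]
\item[(ii)] If $\widehat p_0<1/2<\widehat p_1$, every MLE has $N_{11}N_{00}=0$,
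$\widehat\tau_\ML=\widehat\tau$, and
\[0\le N_{01}-2\min(b,c)\le(N\log N)^{1/2}.\]
It has $N_{01}=0$ if and only if $\min(b,c)=0$.
\end{enumerate}
\end{corollary}

Here $2\min(b,c)=N\min(1-\widehat p_1,\widehat p_0)$ is the estimated upper bound on $N_{01}$. Near the
null hypothesis, the competition between the two candidates in Proposition~\ref{prop:cubic} makes
$\widehat\tau_\ML$ behave like Hodges's superefficient estimator.

\begin{prop}\label{prop:threshold}
Consider balanced tables with $N\to\infty$, $\widehat\tau\geq0$ and
$\widehat p_1,\widehat p_0\to p\in(0,1/2)$. Let $Z^2=N\widehat\tau^2/\{4p(1-p)\}$ and fix
$\epsilon>0$. If $Z^2\le(1/2-\epsilon)\log N$, then $\widehat\tau_\ML=0$ for all large $N$. If
$Z^2\ge(1/2+\epsilon)\log N$, then $\widehat\tau_\ML=\widehat\tau+o(N^{-1/2})$.
\end{prop}

\section{Maximum Likelihood Without Balance}
\label{sec:general}

With unequal arms, it is no longer true that every MLE has an empty type.

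\begin{example}\label{ex:tie}
Let $(a,b,c,d)=(2,10,1,1)$. A table with positive likelihood has $N_{11}+N_{10}=2$, $3$ or $4$. In
these three cases $F=N_{01}N_{00}\le36$, $F\le\binom31\binom{11}1=33$ and $F\le\binom42=6$,
respectively. Hence $(N_{11},N_{10},N_{01},N_{00})=(1,1,6,6)$ is an MLE. It ties with $(2,0,6,6)$ and
$(0,2,6,6)$.
\end{example}

The natural general statement is therefore that \emph{some} MLE has an empty type. To describe when
ties of this kind are impossible, define
\[
\kappa=\min(N_1,N_0)\,\min(\widehat p_1,\,1-\widehat p_1,\,\widehat p_0,\,1-\widehat p_0).
\]

\begin{theorem}\label{thm:general}
There are absolute constants $N_*$ and $K$ such that the following hold for all $N_1,N_0$ and all
observed tables.
\begin{enumerate}
\item[(i)] If $|N_1-N_0|\,(|N_1-N_0|+2)\le\min(N_1,N_0)$ or $\min(N_1,N_0)\le3$, some MLE has an empty
type.
\item[(ii)] If $N\ge N_*$, some MLE has an empty type.
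\item[(iii)] If $\kappa\ge K$, every MLE has an empty type.
\end{enumerate}
\end{theorem}

Three comments are in order. First, the theorem is deterministic and makes no assumption about the true
Science Table. Part (ii) allows one arm to stay bounded, rare outcomes, and effects near zero. In
several of these situations no normal approximation is available.

Second, a first-order normal approximation does not suffice even for regular tables. Adding one unit to
an empty type can change the log-likelihood by only $O(1/N)$, which is also the size of the effect of
rounding the other counts to integers. The proof has to compare these two effects.

Third, the theorem removes the sum from \eqref{eq:F}. A table with $N_{01}=0$ and positive likelihood
has
\[
F=\binom{a-u+c}{c}\binom{u+v}{u}\binom{b+d-v}{b},\qquad 0\le u\le a,\quad0\le v\le d,
\]
where $u$ and $v$ count the treated and control units of type $(1,0)$. For fixed $u$ with $u+b>0$, the
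ratio of consecutive terms shows that $v=\min\{d,\lfloor u(d+1)/(u+b)\rfloor\}$ is optimal, and if
$u=b=0$ every $v$ is. The other three empty types follow by relabelling. So whenever
Theorem~\ref{thm:general} applies, an MLE is found among $O(N)$ explicit candidates, instead of the
order $N^3$ tables of an exhaustive search.

\section{Illustration}
\label{sec:illustration}

\citet{christy2026} analyze a balanced trial of payments for smoking cessation with
$(a,b,c,d)=(69,237,26,280)$. Here $\Delta=43$, $Q(1)=-9895$ and $g(43)>g(0)$. The MLE is therefore
$(N_{11},N_{10},N_{01},N_{00})=(52,86,0,474)$, as they found by grid search.

They also consider the hypothetical table $(154,152,111,195)$, which has the same $\widehat\tau$.
Relabelling $Y(1)$ gives $(152,154,111,195)$, so that $\Delta=41$, $Q(1)=12867$ and $Q(2)=-7624$. Since
$g(40)>g(0)$, the maximizer is $k=40$. In the original labels the MLE is $(0,309,223,80)$, in agreement
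with the $36\%$ of harmed units that they report. The difference between the two estimates comes from
$\widehat p_1=154/306$ lying just above $1/2$.

\section{Discussion}
\label{sec:discussion}

In a balanced experiment the MLE has an empty type whatever the data are, so an empty type in the
estimate is not by itself evidence of an empty type among the units. This agrees with the limits on
learning in \citet{chen2026}, and it supports the recommendation of \citet{ding2019} to vary $N_{01}$
in a sensitivity analysis. Our results also apply under Bernoulli randomization, whose likelihood is
proportional to \eqref{eq:F}.

One gap remains. We conjecture that some MLE has an empty type for every table.
Theorem~\ref{thm:general} leaves only finitely many tables undecided, but its constants $N_*$ and $K$
come from a compactness argument and we have no numerical values for them. It therefore does not certify
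a given experiment that falls outside part (i).

\section*{Appendix}

We set up a bound that is used throughout, then prove the two theorems, and end with the propositions
and the corollary.

\subsection*{A.1\quad Notation and a merging bound}

Number the types $(1,1),(0,1),(0,0),(1,0)$ as $1,2,3,4$, with counts
$\theta=(\theta_1,\theta_2,\theta_3,\theta_4)$. The pairs $\{1,2\}$ and $\{3,4\}$ share $Y(0)$, and the
pairs $\{1,4\}$ and $\{2,3\}$ share $Y(1)$. Call these four pairs \emph{adjacent}. A
\emph{configuration} consists of nonnegative treated and control counts with $T_i+C_i=\theta_i$ and
\[
T_1+T_4=a,\qquad T_2+T_3=b,\qquad C_1+C_2=c,\qquad C_3+C_4=d .
\]
With $B(u,v)=\binom{u+v}{u}$, its weight is $w=\prod_iB(T_i,C_i)$, and $F(\theta)$ is the total weight.
A configuration is determined by $C_2$. When $C_2$ rises by one, so do $C_4,T_1,T_3$, and the other four
counts fall by one.

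For $F(\theta)>0$ put
\[
n=\theta_1+\theta_2,\quad m=n-c,\quad n'=\theta_3+\theta_4,\quad t=n'-d=N_1-m,\quad a'=a-m,
\]
so that $T_1+T_2=m$ and $T_4=a'+T_2$. Let $q(j,u)=\binom ju\binom{n'-j}{t-u}/\binom{n'}{t}$, and let $H$
be the number of type 2 units in a random $m$-subset of the $n$ units of types 1 and 2. Summing over
$T_2$ gives
\begin{equation}\label{eq:mix}
F(\theta)=B(m,c)\,B(t,d)\,E\{q(\theta_4,a'+H)\}.
\end{equation}
Thus $F(\theta)$ is an average of numbers each of which is zero or a value of
\[
\Psi=B(m,c)\,B(T_3,C_3)\,B(T_4,C_4)
\]
on the set $\mathcal D$ of nonnegative integers with $m+T_3+T_4=N_1$, $C_3+C_4=d$, $T_3\le b$ and
$T_4\le a$. Conversely, a value of $\Psi$ with $T_3=b$ is a value of $F$ with $\theta_2=0$, and a value
with $T_4=a$ is a value of $F$ with $\theta_1=0$.

We call $(m,c)$, $(T_3,C_3)$ and $(T_4,C_4)$ the \emph{groups}, and $T-C$ the \emph{excess} of a group
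$(T,C)$. Moving a treated unit from $(T,C)$ to $(T',C')$ multiplies $\Psi$ by
$T(T'+C'+1)/\{(T+C)(T'+1)\}$, so
\begin{equation}\label{eq:transfer}
\text{the move increases }\Psi\quad\Longleftrightarrow\quad TC'>C(T'+1).
\end{equation}
This is the exchange rule of Jefferson--D'Hondt apportionment \citep{balinski1982}. In particular, if
two groups have excesses of strictly opposite signs, moving a treated unit in the appropriate direction
increases $\Psi$. By symmetry, so does moving a control unit in the other direction.

\begin{lemma}\label{lem:m}
If $c/N_0\le\min(a,b)/N_1$ and $d\ge1$, then every maximizer of $F$, and every maximizer of $\Psi$ on
$\mathcal D$, has $m\le\min(a,b)$.
\end{lemma}

\begin{proof}
Both functions are at most $G(m)=B(m,c)B(N_1-m,d)$. Both attain $G(a)$ and $G(b)$, at tables with two
types. Now $G(m+1)<G(m)$ if and only if $c(N_1+1)<N_0(m+1)$, and this holds for all $m\ge\min(a,b)$.
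\end{proof}

\subsection*{A.2\quad Balanced and nearly balanced designs}

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
Enlarge $\mathcal D$ by weakening $T_4\le a$ to $T_4\le b$. The problem is then symmetric in groups 3
and 4, so consider a maximizer of $\Psi$ with $T_4\le T_3$.

Suppose that $T_3<b$. Every transfer of one treated unit is then allowed, so no two excesses have
opposite signs. They sum to $N_1-N_0=0$, so all vanish. Then $T_3+T_4=d\ge b$ gives $T_4\ge1$. Moving
one treated unit and one control unit from group 4 to group 3 multiplies $\Psi$ by
\[\frac{4-2/(T_3+1)}{4-2/T_4}>1,\]
a contradiction. Hence $T_3=b$.

The groups are now $(a-u,c)$, $(u,v)$ and $(b,d-v)$, with excesses $\Delta-u$, $u-v$ and $v-\Delta$.
Treated units may move between the first two groups, and control units between the last two. Therefore
\[
(\Delta-u)(u-v)\ge0,\qquad (u-v)(v-\Delta)\ge0 .
\]
Adding gives $-(u-v)^2\geq0$, so $u=v$. If $u>\Delta$, move a treated unit from the middle group to the
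first and a control unit from the middle group to the last. This multiplies $\Psi$ by at least
$4u/\{2(2u-1)\}>1$. So $u=v=k\le\Delta$ and $\Psi=g(k)$.

The maximizers of $\Psi$ on $\mathcal D$ are thus these points, with $k$ maximizing $g$, together with
their mirror images if $a=b$; a mirror image has $T_4=b$, which requires $b\le a$. All of them are values
of $F$, so $\max F=\max g$ and the listed tables are MLEs.

Conversely, if $\theta$ is an MLE, every value of $H$ in \eqref{eq:mix} must give a maximizer of $\Psi$.
If $m=0$, then $k=a$, so $c=0$ and $\theta_1=\theta_2=0$. If $m\ge1$, the points with $T_3=b$ have
$\theta_4=2k<2b\le\theta_3$ and the mirror images have $\theta_4>\theta_3$, so only one kind occurs. For
the first kind $H$ is identically zero, whence $\theta_2=0$. The second kind is symmetric.
\end{proof}

Call $\theta$ \emph{regular} for the data if all $\theta_i\ge1$, all of $a,b,c,d$ are positive, and
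\[
\theta_1+\theta_2-c,\qquad\theta_3+\theta_4-d,\qquad\theta_1+\theta_4-a,\qquad\theta_2+\theta_3-b
\]
are all at least 2. The first two of these numbers sum to $N_1$ and the last two to $N_0$, so regularity
implies $N_1,N_0\ge4$.

\begin{lemma}\label{lem:regular}
If no MLE has an empty type, then every MLE is regular.
\end{lemma}

\begin{proof}
By relabelling it suffices to exclude $c=0$ and $m\le1$. If $c=0$, all type 2 units are treated in every
configuration, and recoding them as type 3 does not decrease $F$. If $m\le1$, then \eqref{eq:mix} is
affine in $\theta_2$ for fixed $n,\theta_3,\theta_4$, so $\theta_2=0$ or $\theta_2=n$ does at least as
well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Lemma~\ref{lem:regular} settles the case $\min(N_1,N_0)\le3$, and lets us assume that all observed cells
are positive. Relabel so that $c/N_0$ is the smallest of the four observed proportions, and let
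$D=N_1-N_0$. It suffices to show that $\Psi$ has no maximizer with $T_3<b$ and $T_4<a$.

At such a maximizer, Lemma~\ref{lem:m} gives $T_3,T_4\ge1$. Every transfer of a treated unit is allowed,
so $TC'\le C(T'+1)$ for every ordered pair of distinct groups, by \eqref{eq:transfer}. This forces
$C_3,C_4\ge1$. Summing these inequalities over the other two groups, each group $(T,C)$ satisfies
\[
TN_0\le C(N_1+2),\qquad C(N_1+1)\le N_0(T+1).
\]
No two excesses have opposite signs, so each lies between $0$ and $D$.

Let $(T,C)$ be group 3 or 4, with $\delta=|T-C|$ and $j=T+C\geq2$. We claim that $j\ge2\delta^2$. If
$D\ge0$, the first inequality gives $\delta^2\le CD(D+2)/N_0\le C\le j/2$. If $D<0$, we may assume
$\delta\ge2$. The second inequality gives $N_0(\delta-1)\le C(|D|-1)$, and $N_0\ge(|D|-1)(|D|+3)$. Hence
$C\ge(\delta-1)(\delta+3)$ and $j=2C-\delta\ge2\delta^2$.

Direct calculation shows that $B(T+1,C+1)B(T-1,C-1)>B(T,C)^2$ if and only if
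$(2j+1)\delta^2<j^2+2j$, which therefore holds for both groups. So moving one treated unit and one
control unit together between groups 3 and 4 increases $\Psi$ in at least one of the two directions.
Both directions stay in $\mathcal D$, a contradiction.
\end{proof}

\subsection*{A.3\quad Two lemmas for general designs}

Write $E_w$ for expectation over configurations with probabilities $w/F(\theta)$. Let
$\bar T_i=E_wT_i$, $\bar C_i=E_wC_i$, and
\[
r_i=\bar C_i/\theta_i,\quad s_i=1-r_i,\quad r=N_0/N,\quad s=1-r,\quad\omega=\min(r,s),\quad
v_i=\omega\theta_i .
\]

\begin{lemma}\label{lem:first}
Let $\theta$ be an MLE with no empty type.
\begin{enumerate}
\item[(a)] For distinct types $i$ and $j$, we have $r_i-r_j\le s_i/\theta_j$ if they share $Y(0)$, and
$r_j-r_i\le r_i/\theta_j$ if they share $Y(1)$.
\item[(b)] For every $i$, $r_i\le16r$ and $s_i\le16s$.
\item[(c)] Adjacent types satisfy $v_i+v_j\ge\kappa/16$. If $\kappa>0$, then
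$|r_i-r|\le128\,\omega/\kappa$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $i,j$ share $Y(0)$, and let $\theta'$ arise by recoding one unit of type $i$ as type $j$.
Recoding a control unit maps the configurations with $C_i\ge1$ injectively to configurations for
$\theta'$. Since $C_i+C_j$ is constant, Jensen's inequality gives
\[
1\ge\frac{F(\theta')}{F(\theta)}\ge\frac{\theta_j+1}{\theta_i}E_w\Big(\frac{C_i}{C_j+1}\Big)
\ge\frac{(\theta_j+1)r_i}{r_j\theta_j+1}.
\]
This is the first inequality, and interchanging the arms gives the second.

(b) A largest type $l$ has $\theta_l\ge N/4$, so $r_l\le4r$. By (a), the type $i$ sharing $Y(0)$ with it
has $r_i\le r_l+4/N\le8r$. Each remaining type shares $Y(1)$ with one of these two, so its $r_j$ is at
most $16r$ by (a). The bound on $s_i$ is symmetric.

(c) From $c=r_1\theta_1+r_2\theta_2\le16r(\theta_1+\theta_2)$ we get
$v_1+v_2\ge\omega N\widehat p_0/16\ge\kappa/16$, and likewise for the other pairs. Hence
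$v_1,v_3\ge\kappa/32$ or $v_2,v_4\ge\kappa/32$; by symmetry assume the former. By (a),
\[
r_2\le r_1+1/\theta_1,\quad r_1\le r_4+1/\theta_1,\quad r_4\le r_3+1/\theta_3,\quad
r_3\le r_2+1/\theta_3 .
\]
So the $r_i$ lie in an interval of length $2/\theta_1+2/\theta_3\le128\omega/\kappa$, and $r$ is a
weighted average of them.
\end{proof}

\begin{lemma}\label{lem:var}
Suppose that all $\bar T_i$ and $\bar C_i$ are positive. Let $V=\var_w(C_2)$ and
$\lambda=V/\bar C_2+V/\bar T_2=V/(\theta_2r_2s_2)$. Then
\[
0\le1-\lambda\le\min(\bar C_2,\bar T_2)\sum_{i\ne2}\Big(\frac1{\bar C_i}+\frac1{\bar T_i}\Big),
\qquad V\ge\min\Big\{\frac1{34},\ \frac12\min_i\min(\bar C_i,\bar T_i)\Big\}.
\]
\end{lemma}

\begin{proof}
Call a law on the integers \emph{factorial} if its probabilities are proportional to
$1/\prod_{l=1}^8Z_l!$, where four of the counts $Z_l$ rise and four fall with unit slope. The law of
$C_2$ is factorial. It is not a point mass, because otherwise some count would vanish identically.

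Reweighting a factorial law by a count $Z$ gives a factorial law with $Z-1$ in place of $Z$. It moves the
mean by the variance divided by $E(Z)$, upward if $Z$ rises and downward if $Z$ falls. For a law that is
not a point mass, reweighting by all four rising counts gives the law obtained from all four falling
counts, shifted up by one. So the eight successive displacements along these two chains sum to one. In
particular, the variance of any factorial law is at most the mean of each of its counts.

Begin the two chains with $C_2$ and $T_2$. These two displacements sum to $\lambda$. Along the rest of
the rising chain the mean has moved up by at most one. Hence the counts $C_2-1$ and $T_2$ have means at
most $\bar C_2$ and $\bar T_2$, and the variance is at most $\min(\bar C_2,\bar T_2)$. The rising counts
not yet used have means at least their original ones. The falling chain is symmetric, and the first
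claim follows.

If every atom is at most $16/17$, then $V\ge1/34$, because $2V$ is the mean squared difference of two
independent copies. Otherwise the mode $x$ has mass above $16/17$, and
\[
\prod_l\frac{Z_l(x)}{Z_l(x)+1}=\frac{w(x-1)w(x+1)}{w(x)^2}<2^{-8}.
\]
So some count $Z$ vanishes at $x$. By the Cauchy--Schwarz inequality,
$V\ge P_w(Z=0)E_w(Z^2)\ge E_w(Z)/2$.
\end{proof}

\subsection*{A.4\quad Proof of Theorem~\ref{thm:general}(ii) and (iii)}

We prove the following claim.

\medskip
\noindent\emph{There is an $N_*$ such that no table with $N\ge N_*$ has a regular MLE.}
\medskip

Part (ii) then follows from Lemma~\ref{lem:regular}. For (iii), take $K=\max(256,N_*)$ and suppose that
$\kappa\geq K$ and that an MLE has no empty type. Lemma~\ref{lem:first}(c) gives $r_i,s_i\ge\omega/2$, so
$m=s_1\theta_1+s_2\theta_2\ge\kappa/32\ge2$, and likewise for the other adjacent pairs. The MLE is then
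regular and $N\ge\kappa\geq N_*$, contrary to the claim.

Suppose that the claim fails, and take a sequence of tables with regular MLEs and $N\to\infty$. Relabel
so that $c/N_0$ is the smallest of the four observed proportions and $\theta_3\ge\theta_4$. Then
$\kappa=\omega N\widehat p_0$. We pass to subsequences freely, so that each quantity below is either
bounded or tends to infinity, and bounded quantities converge.

\paragraph{Preliminary facts.}
By Lemma~\ref{lem:m}, $m\le\min(a,b)$, that is,
\begin{equation}\label{eq:order}
a'=\bar T_4-\bar T_2\ge0,\qquad\bar T_3-\bar T_1\ge0 .
\end{equation}
Thus $t\ge N_1/2$. Also $d\ge N_0/2\ge2$. Hence $\theta_3\ge n'/2\geq N/4$, and $r'=d/n'$ and $s'=t/n'$
are within a factor 2 of $r$ and $s$. Lemma~\ref{lem:first}(a) gives $|r_3-r_4|\le1/\theta_4$, whence
\begin{equation}\label{eq:offset}
|\bar T_4-s'\theta_4|\le1 .
\end{equation}
It also gives $d\le r_3n'+1$, so $r_3\ge r/4$; then $r_2\ge r_3/2\ge r/8$; and then $c\ge r_2n-1$. So
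$n\le16c/r$ and $\omega n\le16\kappa$. By Lemma~\ref{lem:first}(b), $1\le\min(m,c)\le16\omega n$.
Together,
\begin{equation}\label{eq:size}
1\le\min(m,c)\le16(v_1+v_2)\le256\,\kappa .
\end{equation}
Comparing \eqref{eq:mix} with the tables $(n,0,n'-j,j)$ gives
\begin{equation}\label{eq:global}
E\{q(\theta_4,a'+H)\}\ge\max_jq(j,a').
\end{equation}

Let $\sigma_j^2=r's'j(n'-j)/n'$ and $\sigma=\sigma_{\theta_4}$, so that $\sigma^2\asymp v_4$. The four
expected cell counts of the Hypergeometric law $q(j,\cdot)$ have reciprocals summing to $\sigma_j^{-2}$.
So if $\sigma_j\to\infty$ and $z=u-s'j$ is bounded, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\log\{(2\pi)^{1/2}\sigma_j\,q(j,u)\}=-\{z^2/2+O(1+|z|)\}/\sigma_j^2 ,
\end{equation}
with an absolute constant in the $O$ term. Recall that $q(j,\cdot)$ is unimodal, with a mode at
$|z|\le1$.

If $\kappa\to\infty$, Lemma~\ref{lem:first}(c) gives $r_i=r+o(\omega)$. Then \eqref{eq:order} gives
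$\theta_2\le(1+o(1))\theta_4$ and $\theta_1\le(1+o(1))\theta_3$. If $\kappa$ is bounded, so are $v_1$ and
$v_2$, by \eqref{eq:size}. Write $\theta^\pm=\theta\pm(1,-1,1,-1)$. The following five cases are
exhaustive.

\paragraph{Case 1: $\kappa\to\infty$, and either $v_2$ is bounded, or $v_1$ is bounded and
$\theta_3\le2\theta_4$.}
After relabelling $Y(1)$ in the second situation, we have
\[
v_2=O(1),\qquad v_1,v_3\to\infty,\qquad\theta_4\le2\theta_3,\qquad\theta_2\le(1+o(1))\theta_4 .
\]
We show that $F(\theta^+)>F(\theta)$. In the sum defining $F(\theta^+)$, split the binomial coefficient
for type 1 by Pascal's rule. Comparing each part term by term with $F(\theta)$ gives
\[
\frac{F(\theta^+)}{F(\theta)}\ge\frac{\theta_3+1}{\theta_2\theta_4}\,
E_w\Big(\frac{C_2C_4}{C_3+1}+\frac{T_2T_4}{T_3+1}\Big).
\]
Reweighting by $C_2$ lowers the mean of $C_3$ by $V/\bar C_2=\lambda s_2$, and further reweighting by
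$C_4$ can only lower it again. Jensen's inequality under the reweighted law, and its counterpart for the
treated counts, give
\[
E_w\Big(\frac{C_2C_4}{C_3+1}\Big)\ge\frac{\bar C_2\bar C_4+V}{\bar C_3+1-\lambda s_2},\qquad
E_w\Big(\frac{T_2T_4}{T_3+1}\Big)\ge\frac{\bar T_2\bar T_4+V}{\bar T_3+1-\lambda r_2}.
\]
The two denominators sum to $\theta_3+2-\lambda$. With
$\rho=(\bar C_3+1-\lambda s_2)/(\theta_3+2-\lambda)$, we obtain
\[
\frac{F(\theta^+)}{F(\theta)}\ge\frac{\theta_3+1}{\theta_3+2-\lambda}
\Big\{1+\frac{(r_2-\rho)(r_4-\rho)+V/(\theta_2\theta_4)}{\rho(1-\rho)}\Big\}.
\]
Now $\rho=r_3+O(1/\theta_3)$. Hence $r_2-\rho=o(\omega)$ and $\rho(1-\rho)\sim r_2s_2\asymp\omega$, and
$r_4-\rho=O(1/\theta_4)$ by Lemma~\ref{lem:first}(a). The expression in braces is therefore
$1+\{\lambda+o(1)\}/\theta_4$. It suffices to show that $\lambda-(1-\lambda)\theta_4/\theta_3$ has a
positive limit.

If $\theta_2/\theta_4\to0$, the first part of Lemma~\ref{lem:var} gives
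$1-\lambda=O(\sum_{i\neq2}\theta_2/\theta_i)\to0$. Otherwise $\theta_4\asymp\theta_2$, so
$\theta_4/\theta_3\to0$. The second part of Lemma~\ref{lem:var} then shows that $V/v_2$, and hence
$\lambda$, is bounded away from zero. Either way $\theta$ is not an MLE.

\paragraph{Case 2: $\kappa\to\infty$, $v_2\to\infty$, and either $v_1\to\infty$ or
$\theta_3>2\theta_4$.}
Here $\sigma\to\infty$. Let $j$ be an integer nearest to $a'/s'$. By \eqref{eq:order} and
\eqref{eq:offset}, $a'\le s'\theta_4+1-(1-o(1))s'\theta_2$. Since $s'\theta_2\to\infty$, eventually
$0\le j\le\theta_4-\theta_2/2$. Hence
\begin{equation}\label{eq:gap}
\sigma^2-\sigma_j^2=r's'(\theta_4-j)(\theta_3-j)/n'\ge0,
\end{equation}
and this difference tends to infinity if $\theta_3>2\theta_4$. Let $\Phi$ and $\Phi_0$ be the left and
right sides of \eqref{eq:global}.

First,
\begin{equation}\label{eq:rhs}
(2\pi\Phi_0^2)^{-1}\le\sigma_j^2+O(1).
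\end{equation}
If $\sigma_j\to\infty$, this is \eqref{eq:stirling}. If $\sigma_j$ is bounded, then so is $r'a'$. The
numbers $q(l,a')(t+1)/(n'+1)$, $l\ge a'$, form a probability law under which $l-a'$ has mean
$d(a'+1)/(t+2)$. Markov's inequality then gives $\Phi_0\ge1/\{2+4r'(a'+1)\}$, and \eqref{eq:rhs} holds
again.

Second, \eqref{eq:stirling} at the mode gives $(2\pi\Phi^2)^{-1}\ge\sigma^2-O(1)$. If
$\theta_3>2\theta_4$, this contradicts \eqref{eq:global}, \eqref{eq:gap} and \eqref{eq:rhs}.

If instead $v_1\to\infty$, then $\var(H)\asymp\min(v_1,v_2)\to\infty$, so the largest atom of the
Hypergeometric variable $H$ tends to zero. For each fixed $R$, the point $u=a'+H$ therefore has $|z|>R$
with probability tending to one. By unimodality and \eqref{eq:stirling},
\[
\liminf\{(2\pi\Phi^2)^{-1}-\sigma^2\}\ge R^2-O(1+R).
\]
Letting $R$ grow gives the same contradiction.

\paragraph{Case 3: $\kappa$ is bounded and $v_4\to\infty$.}
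Here $\sigma\to\infty$, and \eqref{eq:size} gives $n\asymp1/\omega$ and $\min(m,c)=O(1)$. We show that
$F(\theta^+)+F(\theta^-)>2F(\theta)$.

Let $\phi(u,v)=B(u,v)B(t-u,d-v)$. Put $m$ treated and $c$ control labels in random order. Let $X_l$ be
$(a',\theta_4-\theta_2-a')$ plus the treated and control counts among the first $l$ labels. By
\eqref{eq:mix},
\[
F(\theta)=B(m,c)E\phi(X_{\theta_2}),\qquad F(\theta^\pm)=B(m,c)E\phi(X_{\theta_2\mp1}).
\]
Let $X=X_{\theta_2-1}$, let $\xi,\xi'\in\{(1,0),(0,1)\}$ be the next two steps, and let $D_\xi$ denote
the forward difference in direction $\xi$. The two steps are exchangeable given $X$, so
\begin{equation}\label{eq:second}
F(\theta^+)+F(\theta^-)-2F(\theta)=B(m,c)\,E\{D_\xi D_{\xi'}\phi(X)\}.
\end{equation}

Every point $(u,v)$ involved has $j=u+v=\theta_4+O(1)$. It also has $u-s'j=O(1)$, by \eqref{eq:offset}
and because $H$ ranges over an interval of length at most $\min(m,c)$. By \eqref{eq:stirling},
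$\phi=(1+o(1))\phi_0$ uniformly on these points, where $\phi_0=B(t,d)/\{(2\pi)^{1/2}\sigma\}$.

Attach to each step the number $\zeta=r'$ if it is treated and $\zeta=-s'$ if it is control. A treated
step multiplies $\phi$ by $(j+1)(t-u)/\{(u+1)(n'-j)\}$, and a control step is symmetric. So each step
multiplies $\phi$ by $1+O(|\zeta|/\sigma^2)$. The second differences of $\log\phi$ for two treated steps
and for two unlike steps are
\[
\log\Big\{1-\frac{v}{(j+1)(u+2)}\Big\}+\log\Big\{1-\frac{d-v}{(t-u)(n'-j-1)}\Big\},\qquad
\log\frac{j+2}{j+1}+\log\frac{n'-j}{n'-j-1},
\]
and two control steps are symmetric. Each of these is $-(1+o(1))\zeta\zeta'/\sigma^2$. It follows that
$D_\xi D_{\xi'}\phi=-(1+o(1))\phi_0\zeta\zeta'/\sigma^2$ uniformly. Lemma~\ref{lem:first}(b) gives
$E|\zeta|=O(\omega)$, so $E|\zeta\zeta'|=O(\omega^2)$. Hence \eqref{eq:second} is a positive multiple of
\begin{equation}\label{eq:sign}
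-E(\zeta\zeta')+o(\omega^2)=\frac{mc}{n^2(n-1)}-\Big(\frac cn-r'\Big)^2+o(\omega^2).
\end{equation}

It remains to locate $r'$. Lemma~\ref{lem:first}(a) gives $r_3,r_4=r'+o(\omega)$, and then
$r_1,r_2\ge r'-o(\omega)$. So $c/n\ge r'-o(\omega)$.

For a bound in the other direction, let $\theta'=\theta+(0,1,-1,0)$ and sum over $C_2$ as in
\eqref{eq:mix}. Relative to $F(\theta)$ there are three changes:
\begin{itemize}
\item The factor $B(m,c)$ is multiplied by $(n+1)/(m+1)$.
\item The factor $\phi$ is multiplied by $1-C_3/\theta_3=s'+o(\omega)$.
\item The Hypergeometric law of $C_2$ changes by at most $c/(n+1)=O(r)$ in total variation, since it is
unchanged given that the added unit is treated. As $\phi=(1+o(1))\phi_0$, this multiplies $E\phi$ by
$1+o(r)$.
\end{itemize}
Therefore $F(\theta')\le F(\theta)$ implies $s'\le(m+1)/(n+1)+o(\omega)$, that is,
$r'\ge c/(n+1)-o(\omega)$. Because $m\ge2$,
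\[
\Big(\frac cn-r'\Big)^2\le\frac{c^2}{n^2(n+1)^2}+o(\omega^2)\le\frac{mc}{2n^2(n-1)}+o(\omega^2).
\]
Since $mc\ge n-1$ and $n\asymp1/\omega$, \eqref{eq:sign} is at least $1/(2n^2)+o(\omega^2)$, which is
eventually positive. So $\theta$ is not an MLE.

\paragraph{Case 4: $\kappa$ and $v_4$ are bounded, and $\omega$ is bounded away from zero.}
We may take $\theta_1,\theta_2,\theta_4,m$ and $a'$ to be constant, with $n'\to\infty$ and
$s'\to p\in(0,1)$. Then $q(j,u)\to\beta_j(u)=\binom jup^u(1-p)^{j-u}$. With $M=\max_j\beta_j(a')>0$,
\eqref{eq:global} gives $E\beta_{\theta_4}(a'+H)\ge M$.

For $h\ge1$, condition a sequence of Bernoulli trials on the time of its $h$th success. This gives
\[
\beta_{\theta_4}(a'+h)\le M\,P(\text{at least $h$ successes in $\theta_4$ trials})<M .
\]
As $\beta_{\theta_4}(a')\le M$ and $P(H\ge1)>0$, we have a contradiction.

\paragraph{Case 5: $\kappa$ and $v_4$ are bounded, and $\omega\to0$.}
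This case adapts the argument of \citet{hoeffding1956} for extremal sums of Bernoulli variables. We use
only regularity, Lemma~\ref{lem:first} and the boundedness of $v_1,v_2,v_4$. So we may interchange the
arms and assume $r=\omega\to0$.

Let $n_A=\theta_1+\theta_4$ and $n_B=\theta_2+\theta_3$. These two strata contain $k_A=n_A-a\geq2$ and
$k_B=n_B-b\ge2$ controls. By Lemma~\ref{lem:first}(b), $k_A/n_A$ and $k_B/n_B$ are at most $16r$, and
$k_A$, $c$ and $k_B\theta_2/n_B$ are bounded. In particular $n_A,n_B\to\infty$. We have
\[
F(i,j,n_B-j,n_A-i)=\binom{n_A}{k_A}\binom{n_B}{k_B}\Phi(i,j),\qquad\Phi(i,j)=P(H_i+H'_j=c).
\]
Here $H_i$ counts the marked units among $k_A$ drawn from $n_A$, of which $i$ are marked, and $H'_j$ is
its independent analogue for stratum $B$.

Take $k_A$ and $c$ constant, and $k_B$ either constant or tending to infinity. Let
$\theta_1/n_A\to\alpha$, $\theta_2/n_B\to\alpha'$ and $k_B\theta_2/n_B\to\mu$. Then
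$H_{\theta_1}+H'_{\theta_2}$ converges in law to a variable $S$. It is the sum of a
Binomial$(k_A,\alpha)$ variable and an independent variable that is Binomial$(k_B,\alpha')$ if $k_B$ is
constant, and Poisson$(\mu)$ otherwise; in the latter case $\alpha'=0$. Every other value of
$(\alpha,\mu)$ in this family is also a limit of admissible $(i,j)$. So $(\alpha,\mu)$ maximizes
$P(S=c)$ over the family, and this maximum is positive.

Write $S=R+I+I'$, with independent terms, where $I$ and $I'$ are Bernoulli$(\alpha)$ and
Bernoulli$(\alpha')$ and $R$ contains the remaining trials and any Poisson part. Let
$\delta_l=P(R=l-1)-P(R=l)$. Conditioning on whether a newly marked unit is drawn gives
\[
\Phi(i+1,j)-\Phi(i,j)=\frac{k_A}{n_A}\big\{P(\widetilde H_i+H'_j=c-1)-P(\widetilde H_i+H'_j=c)\big\},
\]
where $\widetilde H_i$ uses $k_A-1$ draws from $n_A-1$ units. At $j=\theta_2$ this is nonpositive for
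$i=\theta_1$ and nonnegative for $i=\theta_1-1$. The expression in braces has the same limit at both
points, so that limit is zero. The same holds in the second coordinate, and therefore
\[
(1-\alpha')\delta_c+\alpha'\delta_{c-1}=0,\qquad(1-\alpha)\delta_c+\alpha\delta_{c-1}=0 .
\]
If $\alpha\ne\alpha'$, then $P(R=c-2)=P(R=c-1)=P(R=c)$. Sums of independent Bernoulli and Poisson
variables satisfy Newton's inequality $lP(R=l)^2\ge(l+1)P(R=l-1)P(R=l+1)$ for $l\geq1$. So these three
probabilities vanish and $P(S=c)=0$, which is impossible. Hence $\alpha=\alpha'$, and $S$ is
Binomial$(c+d,\alpha)$ or Poisson.

Let $\gamma(k)=e^{-k}k^k/k!$ and
\[
M(k,l)=\max_p\binom{k+l}{k}p^k(1-p)^l=\frac{\gamma(k)\gamma(l)}{\gamma(k+l)},\qquad
M(k,\infty)=\gamma(k).
\]
The ratio $\gamma(k+1)/\gamma(k)$ increases strictly to one. So $M$ is strictly decreasing in each
argument when the other is positive. We have shown that $P(S=c)\le M(c,d)$, with $d=\infty$ if
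$k_B\to\infty$. But if $c\le k_A$, a member of the family with $\mu=0$ attains $M(c,k_A-c)>M(c,d)$. If
$c>k_A$, a member with $\alpha=1$ attains $M(c-k_A,d)>M(c,d)$. This contradiction proves the claim and
completes the proof of Theorem~\ref{thm:general}.\qed

\subsection*{A.5\quad Consequences of Theorem~\ref{thm:balance}}

With $j=\Delta+1-k$,
\begin{equation}\label{eq:ratio}
\frac{g(k-1)}{g(k)}=\frac{k}{2(2k-1)}\cdot\frac{2c+j}{c+j}\cdot\frac{2b+j}{b+j}.
\end{equation}
Hence $g(k)$ is proportional to $\binom{2k}{k}4^{-k}h(\Delta-k)$, where
\[
h(x)=\prod_{j=1}^x\Big\{1-\frac{j}{2(c+j)}\Big\}\Big\{1-\frac{j}{2(b+j)}\Big\}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
By \eqref{eq:ratio}, $g(k-1)-g(k)$ has the sign of $Q(\Delta+1-k)$. The cubic $Q$ has positive leading
coefficient and $Q(0)\ge0$, so it has at most two positive roots. Thus $\{j>0:Q(j)\le0\}$ is an
interval, possibly empty, and $Q<0$ in its interior. As $k$ decreases from $\Delta$ to $0$, $g$ therefore
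first increases, then weakly decreases, and then increases, where any phase may be absent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rule}]
In the labels of Theorem~\ref{thm:balance}, $c+j\le a\le N/4$ for $j\le\Delta$, so
$h(x)\le\exp(-x^2/N)$. A maximizer $k$ has $g(k)\ge g(\Delta)$, whence
$h(\Delta-k)\ge\binom{2\Delta}{\Delta}4^{-\Delta}\ge1/N$. So $0\le\Delta-k\le(N\log N)^{1/2}$. If $c=0$,
the ratio \eqref{eq:ratio} is below one, and $k=\Delta$.

The relabelling $(Y(1),Y(0))\mapsto(1-Y(0),1-Y(1))$ reverses the order of $(a,b,c,d)$, exchanges $N_{11}$
with $N_{00}$, and fixes $N_{10}$, $N_{01}$ and $\widehat\tau$. For (i) we may therefore assume
$\widehat p_1<1/2$. Theorem~\ref{thm:balance} then gives $N_{01}=0$ and
$\widehat\tau-\widehat\tau_\ML=2(\Delta-k)/N$. For (ii) we may assume $c\le b$, and apply
Theorem~\ref{thm:balance} after relabelling $Y(1)$, so that $\Delta=b-c$. In the original labels this
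gives $N_{11}=0$, $N_{01}=2c+\Delta-k$ and $N_{10}-N_{01}=a+d-b-c=N\widehat\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
We have $Z^2=\Delta^2/\{Np(1-p)\}$ and $\Delta=o(N)$. Uniformly in $j\le\Delta$, the logarithm of the
$j$th factor of $h$ is $-(1+o(1))j/\{Np(1-p)\}$. Also $\binom{2k}{k}4^{-k}\asymp k^{-1/2}$ for $k\ge1$.

Suppose that $Z^2\le(1/2-\epsilon)\log N$. For $1\le k\le N^{1/2-\epsilon/2}$ we have
$h(\Delta-k)/h(\Delta)\to1$, so $g(k)/g(0)\le1/2+o(1)$. For larger $k$,
\[g(k)/g(0)\le O(k^{-1/2})/h(\Delta)\le N^{-\epsilon/4+o(1)}.\]
So $k=0$ is eventually the only maximizer.

Suppose that $Z^2\ge(1/2+\epsilon)\log N$. Then
$g(0)/g(\Delta)=O(\Delta^{1/2})\exp\{-(1+o(1))Z^2/2\}\to0$, so every maximizer has $k\ge1$ and
$Q(\Delta+1-k)\le0$. For a large constant $A$ and $J=\lceil AN/\Delta\rceil$, eventually $Q(J)<0$. If
$\Delta-k\ge J$, the proof of Proposition~\ref{prop:cubic} gives $Q(\Delta-k)<0$, that is,
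$g(k+1)>g(k)$, which is impossible. Hence $\Delta-k<J=o(N^{1/2})$.
\end{proof}

\end{document}
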